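\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\dual{{\vee}}
\def\ee{{\rm e}}
\def\dd{{\mathsf d}}
\def\MSV{{\rm MSV}}
\def\Fock{{\rm Fock}}
\def\WZ{{\rm WZ}}
\def\tr{{\rm tr}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\LL{{\mathbb L}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On lattice vertex algebras for (0,2) models on projective varieties}
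\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Kaufmann computed the cohomology of a twisted chiral de Rham sheaf on a quintic threefold from a partial lattice vertex algebra. We extend their theorem to a general class of lattice models and show that the sheaf is canonical. We then determine exactly which projective varieties and vector bundles occur. They include anomaly-free monads on toric complete intersections, and every smooth projective variety with its tangent bundle.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to find out how far the lattice vertex algebra description of (0,2) sigma models extends, and which sheaf it describes.

\smallskip
We start with some background. Malikov, Schechtman and Vaintrob \cite{MSV} attached to every smooth variety $X$ a sheaf of vertex algebras $\MSV(X)$, the chiral de Rham complex. Gorbounov, Malikov and Schechtman \cite{gerbes2,gerbes3} studied its twisted versions, in which the fermions take values in a vector bundle $E$ instead of $TX$. The existence of such a sheaf is obstructed by a version of ${\rm ch}_2(TX)-{\rm ch}_2(E)$. When it exists it need not be unique, because it can be reglued by any cocycle of closed two-forms.

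\smallskip
Borisov \cite{Borvert} expressed the cohomology of $\MSV(X)$, for a Calabi-Yau hypersurface in a smooth toric variety, as the cohomology of a partial lattice vertex algebra $\Fock^\Sigma$ with an explicit differential. Borisov and Kaufmann \cite[Theorem 5.1]{BK} deformed this differential in the case of a quintic $X\subset\PP^4$. They obtained the cohomology of \emph{some} twisted chiral de Rham sheaf for the kernel of a surjection $T\PP^4|_X\to\cO_X(5)$, which is the bundle of Witten's model \cite{Witten}. They pointed out, following Malikov, that it is unexplained why one particular sheaf is selected \cite[Remark 4.3]{BK}. They also proposed more general differentials, allowing singular ambient varieties, and left their geometric meaning open \cite[Section 7]{BK}. A different modification of Borisov's construction, in which the whole sheaf is twisted by a line bundle, is due to Parkhomenko \cite{Park}.

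\smallskip
We work with a class of differentials that we call \emph{lattice models}. Such a model consists of a simplicial fan $\Sigma$, any number of pairs of free fermions, and a differential
$$
D={\rm Res}_{z=0}\Big(Q(z)+\sum_i\theta_i(z)\,\ee^{\int\nu_i^{bos}(z)}\Big)
$$
on $\Fock^\Sigma$. There is one screening term for each ray of $\Sigma$, and $\theta_i$ is a product of fermions and their derivatives. Under a nondegeneracy condition the model is called \emph{geometric}, and it then has a \emph{target} $(X,E)$. To single out a sheaf, we call a twisted chiral de Rham sheaf \emph{rational} if its gluing two-forms, corrected by Wess-Zumino terms, have periods in $\pi^2\QQ$. A projective pair $(X,E)$ has at most one rational sheaf. Our main result is the following.

\medskip\noindent
{\bf Theorem \ref{main}.}
For every geometric lattice model with target $(X,E)$, the cohomology of $(\Fock^\Sigma,D)$ is isomorphic as a vertex algebra to the cohomology of a rational twisted chiral de Rham sheaf of $(X,E)$. If $X$ is projective, then this sheaf depends only on $(X,E)$, and for $E\cong TX$ it is $\MSV(X)$.

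\medskip
The theorem contains \cite[Theorem 5.1]{BK} and identifies the sheaf that appears there. It applies to the differentials of \cite[Section 7]{BK} for reflexive polytopes. It also applies to anomaly-free monads of any rank on complete intersections in simplicial toric varieties. The ambient variety may be singular away from $X$, and $X$ need not be Calabi-Yau.

\smallskip
One would like every pair with $c_1(E)=c_1(TX)$ and $c_2(E)=c_2(TX)$ to be a target. This is false already on the quintic, see Example \ref{counter}. The exact answer is as follows.

\medskip\noindent
{\bf Theorem \ref{range}.}
A vector bundle $E$ on a smooth irreducible projective variety $X$ is the target of a geometric lattice model if and only if $[E]-[TX]$ lies in the subgroup of $K_0(X)$ generated by the classes
$$
[\cO_X],\qquad [L]-[L^{-1}],\qquad (1-[L_1])(1-[L_2])(1-[L_3]),
$$
where $L,L_1,L_2,L_3$ are line bundles.

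\medskip
In particular, the cohomology of the chiral de Rham complex of \emph{every} smooth projective variety is the cohomology of a partial lattice vertex algebra of finite rank.

\smallskip
Several ingredients come from earlier work. The resolution by screening operators and the toric \v Cech argument follow \cite{Borvert}, with the bosonization of \cite{FMS} in place of its supersymmetric form. Malikov and Schechtman \cite{MS} used the fact that the differential of a nonpositively graded algebra lifts to chiral differential operators. The Wess-Zumino three-form appears in \cite{gerbes2,gerbes3}, and the relation of these gerbes to $K_2$, which motivates our notion of rationality, appears in \cite{KV}. Theorem \ref{range} relies on Thomason's classification of dense subcategories \cite{Thomason}.

\smallskip
Here is the plan of the paper. In Section \ref{secper} we define rational sheaves and prove their uniqueness. In Section \ref{secmod} we define lattice models and give examples. Section \ref{secred} extends \cite[Theorem 4.1]{BK} to our setting, keeping track of periods. Theorem \ref{main} is proved in Section \ref{secmain} and Theorem \ref{range} in Section \ref{secrange}. Section \ref{last} lists what remains open. All varieties are complex, and all sheaves are in the Zariski topology.

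\section{Twisted chiral de Rham sheaves and their periods}\label{secper}
Let $P$ be a smooth irreducible variety and let $U\subset P$ be an affine open subset with \'etale coordinates $b^1,\ldots,b^n$. Adjoin to $\cO(U)$ finitely many free \emph{fiber coordinates} of negative integer degrees, with parity equal to that of the degree. Lower case indices will refer to the coordinates on $U$, and upper case indices to all coordinates. The corresponding \emph{free field algebra} is generated by the functions $f$ of the $b^I$, in conformal weight zero, and by fields $a_I$ of weight one and degree $-\deg b^I$. The only singular operator product expansions (OPEs) among the generators are
$$a_I(z)f(w)\sim (\partial_If)(w)(z-w)^{-1}.$$
We write $v(z)=\sum v_{(j)}z^{-j-1}$ for the field of an element $v$.

\begin{definition}
A \emph{graded CDO} (sheaf of chiral differential operators) on $P$ is a sheaf $\cV$ of vertex algebras, graded by weight and degree, whose part of weight and degree zero is $\cO_P$ and which is locally a free field algebra. A \emph{chart} is a local choice of generators $(b^I,a_I)$ as above. We denote the weight zero part by $\cA$.

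If $\cA=\Lambda^*E^\dual$, with $E^\dual$ placed in a single odd degree, then $\cV$ is a \emph{twisted chiral de Rham sheaf} of $(P,E)$. The value of that degree is immaterial.
\end{definition}

We use the following standard facts, see \cite{MSV,gerbes2,gerbes3}.
\begin{enumerate}
\item[(F1)] Each homogeneous component of $\cV$ has a finite filtration with coherent quotients.
\item[(F2)] The map $v\mapsto v_{(0)}|_\cA$ from the weight one part onto ${\rm Der}\,\cA$ has kernel $\Omega^1_\cA$. Since $\Omega^1_\cA$ lives in nonpositive degrees, a derivation of positive degree has a unique homogeneous lift. In degree zero the kernel is $\Omega_P^1$.
\item[(F3)] Let $b^I$ be any homogeneous local coordinates of $\cA$. Degree zero lifts $a_i$ of the $\partial_i$ with nonsingular mutual OPEs determine a chart. Indeed, the other $a_I$ and their OPEs are forced by (F2), and the Poincar\'e-Birkhoff-Witt theorem shows that these fields generate freely.
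\item[(F4)] The graded automorphisms of $\cV$ that are trivial on $\cA$ form the sheaf $\Omega_P^{2,cl}$ of closed two-forms. A form $B$ sends $a_i$ to $a_i+B(\partial_i,\cdot)$.
\end{enumerate}

In a given chart, a derivation $\xi=\sum\xi^I\partial_I$ of degree zero has the normally ordered lift $a(\xi)=\sum:\!\xi^Ia_I\!:$. Wick's theorem gives
\begin{equation}\label{wick}
a(\xi)(z)a(\zeta)(w)\sim
-\sum_{I,J}(-1)^{\deg b^I}\frac{\partial_J\xi^I(z)\,\partial_I\zeta^J(w)}{(z-w)^2}
+\frac{a([\xi,\zeta])(w)}{z-w}.
\end{equation}
Only pairs with $\deg b^I=\deg b^J$ contribute, since $\cA$ vanishes in positive degrees. For a one-form $\eta$ on $P$ we have $a(\xi)_{(1)}\eta=\eta(\xi)$.

\smallskip
Put $T^0=TP$. For $j>0$ let $T^j$ be the vector bundle dual to the quotient of $\cA^{-j}$ by products of elements of negative degree. A chart $c$ gives a frame $e^j(c)$ of each $T^j$.

\smallskip
We next recall the Wess-Zumino term. Let $g:U\to GL_r(\CC)$ be a morphism and let $\gamma$ be a smooth singular two-cycle in $U$ with rational coefficients. As $H_2(GL_r(\CC),\QQ)=0$, we have $g_*\gamma=\partial C$ for a rational chain $C$. Set
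$$
\WZ(g)(\gamma)=-\frac13\int_C\tr\,(h^{-1}dh)^3\in\CC/\pi^2\QQ,
$$
where $h$ is the variable on the group. This does not depend on $C$, because the periods of the integrand lie in $\pi^2\QQ$. We write $\int\omega$ for the function $\gamma\mapsto\int_\gamma\omega$ modulo $\pi^2\QQ$. It vanishes if $\omega$ is a rational combination of forms $d\log f_1\wedge d\log f_2$. Part (i) below is the Polyakov-Wiegmann formula \cite{PW}.

\begin{lemma}\label{wz}
{\rm (i)} With $\Theta_s=-dg_s\,g_s^{-1}$ we have
$$\WZ(g_2^{-1}g_1)=\WZ(g_1)-\WZ(g_2)+\textstyle\int\tr(\Theta_1\wedge\Theta_2).$$
{\rm (ii)} $\WZ(g)=0$ if $g$ is constant, or if $g=D_1AD_2$ with diagonal $D_1,D_2$ and $A\in GL_r(\QQ)$.

\noindent
{\rm (iii)} If $g$ is block triangular, then $\WZ(g)$ is the sum of the Wess-Zumino terms of its diagonal blocks.
\end{lemma}

\begin{proof}
If $g$ is constant or takes values in a one-dimensional torus, then $C$ can be chosen inside that point or torus, and $\WZ(g)=0$.

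For (i) we may take $U=GL_r\times GL_r$. From $d\Theta_s=-\Theta_s\wedge\Theta_s$ we get
$$
\tfrac13\tr(\Theta_1-\Theta_2)^3=\tfrac13\tr\,\Theta_1^3-\tfrac13\tr\,\Theta_2^3+d\,\tr(\Theta_1\wedge\Theta_2).
$$
Hence (i) holds on boundaries. The space $H_2(U,\QQ)$ is spanned by the compact torus in $GL_1\times GL_1$, where all four terms vanish.

Part (ii) follows by repeated use of (i), since the two-forms that occur are rational combinations of $d\log f_1\wedge d\log f_2$.

For (iii) take $U$ to be the block triangular group. The three-forms of the two sides agree, so (iii) holds on boundaries. The space $H_2(U,\QQ)$ is spanned by tori of diagonal matrices, where (ii) applies.
\end{proof}

For two charts $c=(b,a)$ and $c'=(b',a')$ with $e^j(c)=e^j(c')g^j$, define
$$
\omega(c,c')=\sum_{i,l}\big(a_{i\,(1)}a'_l\big)\,db^i\wedge db'^l,\qquad
\kappa(c,c')=\int\omega(c,c')+\sum_j(-1)^j\WZ(g^j).
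$$

\begin{lemma}\label{cocycle}
For any three charts, $\kappa(c_1,c_2)=\kappa(c_1,c_0)-\kappa(c_2,c_0)$.
\end{lemma}

\begin{proof}
We compute in the chart $c_0$. For $s=1,2$ the $i$-th field $a$ of $c_s$ is $a(\xi_{s,i})+\eta_{s,i}$, where $\xi_{s,i}=\partial/\partial b_s^i$ and $\eta_{s,i}$ is a one-form. Thus $\omega(c_s,c_0)=\sum_idb_s^i\wedge\eta_{s,i}$.

Write $e^j(c_s)=e^j(c_0)g_s^j$ and $\Theta^j_s=-dg^j_s(g^j_s)^{-1}$. The $g_s^j$ are the diagonal blocks of the block triangular Jacobian matrix $\partial b_0/\partial b_s$. By the chain rule, the diagonal block of $(\partial_J\xi_{s,i}^I)$ in degree $-j$ is $-\Theta_s^j(\xi_{s,i})$. Now \eqref{wick} gives
$$
\omega(c_1,c_2)=\omega(c_1,c_0)-\omega(c_2,c_0)-\sum_j(-1)^j\tr(\Theta_1^j\wedge\Theta_2^j).
$$
The last sum cancels against the one that comes from Lemma \ref{wz}(i).
\end{proof}

\begin{definition}
Two charts are \emph{compatible} if $\kappa(c,c')$ vanishes on all two-cycles in some nonempty Zariski open set. A graded CDO is \emph{rational} if it is covered by pairwise compatible charts.
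\end{definition}

By Lemma \ref{cocycle}, compatibility is an equivalence relation.

\begin{lemma}\label{local}
If $c$ and $c'$ are compatible, then $\kappa(c,c')$ vanishes on a Zariski neighborhood of each point of their common domain $U$.
\end{lemma}

\begin{proof}
On boundaries, $\kappa$ is the integral of an algebraic three-form. Small simplices in the open set where $\kappa=0$ show that this form is zero. So $\kappa$ is a class in $H^2(U,\CC/\pi^2\QQ)$ that vanishes on a dense open subset. Such a class is a combination of classes of divisors, and divisors are locally principal.
\end{proof}

\begin{lemma}\label{charts}
Let $c$ be a chart near $x\in P$ and let $\tilde b^I$ be homogeneous coordinates near $x$. Then there is a chart near $x$ with coordinates $\tilde b^I$ which is compatible with $c$. Moreover, the sheaf $\MSV(P)$ is rational.
\end{lemma}

\begin{proof}
Over a local ring, $GL_r$ is generated by elementary and diagonal matrices. Hence any change of coordinates near $x$ is a composition of changes of the three kinds below. We write $\tilde\partial_i=\partial/\partial\tilde b^i$ and use (F3).

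\smallskip
Case 1: a fiber coordinate $b^J$ is replaced by $b^J+f$, where $f$ does not involve $b^J$. Then $\tilde\partial_i=\partial_i-(\partial_if)\partial_J$. By \eqref{wick} the fields $\tilde a_i=a(\tilde\partial_i)$ have nonsingular OPEs. We have $\omega(\tilde c,c)=0$, and the Wess-Zumino terms vanish by Lemma \ref{wz}(iii).

\smallskip
Case 2: a fiber coordinate $b^J$ is replaced by $fb^J$ with $f\in\cO_P^*$. Put $u=\log f$, $u_i=\partial_iu$ and $\epsilon=(-1)^{\deg b^J}$. Then $\tilde\partial_i=\partial_i-u_ib^J\partial_J$, and
$$a(\tilde\partial_i)(z)a(\tilde\partial_l)(w)\sim-\epsilon\, u_i(z)u_l(w)(z-w)^{-2}.$$
As in \cite[Definition 4.8]{BK}, take $\tilde a_i=a(\tilde\partial_i)+\frac\epsilon2u_i\,du$. The two cross terms in $\tilde a_i(z)\tilde a_l(w)$ are
$$
\frac\epsilon2\Big(\frac{u_i(z)u_l(w)}{(z-w)^2}\pm\frac{(\partial_i\partial_lu)(w)\,\partial_wu(w)}{z-w}\Big),
$$
with opposite signs, so the total is nonsingular. Here $\omega(\tilde c,c)=\frac\epsilon2du\wedge du=0$, and Lemma \ref{wz}(ii) applies.

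\smallskip
Case 3: only the coordinates on $P$ change. Tensor $\cV$ with auxiliary free fermions $\phi^i,\psi_i$, $1\le i\le n$, where the $\phi^i$ have a negative odd degree not used so far. Make the simultaneous change $\tilde\phi^i=\sum_l(\partial_l\tilde b^i)\phi^l$. The contributions of the $b^i$ and of the $\phi^i$ to the double pole of \eqref{wick} cancel, so the $\tilde a_i=a(\tilde\partial_i)$ define a chart. It is compatible with the original one, since $\omega=0$ and the two Wess-Zumino terms cancel. These are the gluing formulas of \cite{MSV}, so we have also shown that $\MSV(P)$ is rational.

Now change $\tilde\phi^i$ back to $\phi^i$ by Cases 1 and 2. By (F2), the fields conjugate to the $\phi^i$ are again the $\psi_i$. The remaining generators commute with $\phi^i$ and $\psi_i$, so they lie in $\cV$ and form the required chart.
\end{proof}

\begin{theorem}\label{unique}
If $X$ is projective, then any two rational twisted chiral de Rham sheaves of $(X,E)$ are isomorphic, by an isomorphism that is the identity on $\Lambda^*E^\dual$.
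\end{theorem}

\begin{proof}
Call the sheaves $\cV$ and $\cV'$. By Lemma \ref{charts} there is a cover by open sets $U_s$ with pairwise compatible charts $c_s$ of $\cV$ and pairwise compatible charts $c'_s$ of $\cV'$, such that $c_s$ and $c'_s$ have the same coordinates. Let $f_s$ be the isomorphism over $U_s$ that takes $c_s$ to $c'_s$. By (F4), the automorphisms $f_t^{-1}f_s$ form a cocycle $B_{st}$ of closed two-forms. It suffices to show that its class $B\in H^1(X,\Omega_X^{2,cl})$ is zero.

The chart $f_t^{-1}f_s(c_t)$ is compatible with $f_t^{-1}f_s(c_s)=f_t^{-1}(c'_s)$, and hence with $f_t^{-1}(c'_t)=c_t$. On the other hand, $\kappa(f_t^{-1}f_s(c_t),c_t)=2\int B_{st}$. By Lemma \ref{local}, the periods of $B_{st}$ lie in $\pi^2\QQ$ locally in the Zariski topology. In particular they are locally real.

For $A=\RR$ or $\CC$, let $\underline H^q(A)$ be the sheaf associated to $U\mapsto H^q(U,A)$. By \cite{BO}, $H^p(X,\underline H^q(A))=0$ for $p>q$. The spectral sequence with these $E_2$ terms therefore gives a map $H^1(X,\underline H^2(A))\to H^3(X,A)$. For $A=\CC$ it is the second hypercohomology spectral sequence of the algebraic de Rham complex. Compare it with that of the subcomplex $\Omega_X^{\geq2}$, whose lowest cohomology sheaf is $\Omega_X^{2,cl}$. We find that the injection
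$$H^1(X,\Omega^{2,cl}_X)\to{\mathbb H}^3(X,\Omega_X^{\geq2})=F^2H^3(X,\CC)\subset H^3(X,\CC)$$
factors through $H^1(X,\underline H^2(\CC))$. The image of $B$ in the latter group comes from $H^1(X,\underline H^2(\RR))$. So $B$ maps to a real class in $F^2H^3(X,\CC)$. This class is zero, because $F^2\cap\overline{F^2}=0$ in weight three.
\end{proof}

\begin{remark}\label{dualE}
Interchanging the fermions $\phi$ and $\psi$, and adjusting the gradings, turns a twisted chiral de Rham sheaf of $(X,E)$ into one of $(X,E^\dual)$. This preserves rationality, since $\omega$ is unchanged and $\tr(h^{-1}dh)^3$ is invariant under the inverse transpose.
\end{remark}

\section{Vertex algebras of lattice models}\label{secmod}
Let $M$ and $N$ be dual lattices, and let $\Sigma$ be a simplicial fan in $N_\RR$ with primitive ray generators $n_i$. We write $i\in\sigma$ if $n_i$ lies in the cone $\sigma$. Fix a smooth cone $\tau$, possibly zero, which lies in every maximal cone and spans a smooth cone with every $n_i$. Let $W$ be the toric variety of $\Sigma$ and let $P\subset W$ be the orbit closure that corresponds to $\tau$. It is covered by affine charts $P_\sigma$ with $\sigma\supseteq\tau$. The charts with smooth $\sigma$ cover its smooth locus $P^\circ$. For the quintic, $P=\PP^4$ and $W$ is its canonical bundle.

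\smallskip
Give $\Lambda=M\oplus N$ an integral symmetric form which is zero on $M$, is the natural pairing between $M$ and $N$, and is arbitrary on $N$. Let $\Phi$ be a finite-dimensional vector space graded by odd integers. Let $\Fock$ be the tensor product of the lattice vertex algebra of $\Lambda$ with the algebra of free fermions on $\Phi\oplus\Phi^*$. We write $\ee^\nu$ for the element whose field is $\ee^{\int\nu^{bos}(z)}$, and take the cocycle to be trivial on $M$. Let $\Fock_n$ be the part with $\nu\in M+n$. As in \cite{Borvert}, the \emph{partial lattice vertex algebra} is
$$\Fock^\Sigma=\bigoplus_{n\in N\cap|\Sigma|}\Fock_n,$$
where products of $\Fock_n$ with $\Fock_{n'}$ are declared zero unless $n$ and $n'$ share a cone.

\smallskip
Given a basis $\phi^1,\ldots,\phi^r$ of $\Phi$ with dual basis $\psi_1,\ldots,\psi_r$, the boson-fermion correspondence identifies $\Fock$ with the lattice vertex algebra of $\Lambda\oplus\ZZ^r$. Here $\phi^\alpha=\ee^{\varepsilon_\alpha}$ and $\psi_\alpha=\ee^{-\varepsilon_\alpha}$, where $\varepsilon_\alpha$ is the standard orthonormal basis of $\ZZ^r$.

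\begin{definition}\label{screen}
\emph{Screening data} consist of vectors $\nu_i\in M+n_i$ and elements $\theta_i$ of the fermion algebra for all rays, and of positive even integers $d_i$ for $i\in\tau$. For every cone $\sigma\supseteq\tau$ we require a homogeneous basis of $\Phi$, called \emph{adapted} to $\sigma$, such that
\begin{enumerate}
\item[(a)] for $i\in\sigma$, the element $\theta_i$ is a nonzero multiple of $\ee^{\lambda_i}$ with $\lambda_i\in\ZZ^r$;
\item[(b)] the vectors $v_i=\nu_i+\lambda_i$, $i\in\sigma$, are orthonormal;
\item[(c)] $\deg\phi^\alpha+\sum_{i\in\tau}d_i\,\lambda_i\cdot\varepsilon_\alpha<0$ for all $\alpha$.
\end{enumerate}
We put $S_i=\theta_i\ee^{\nu_i}$.
\end{definition}

We grade $\Fock^\Sigma$ as follows. The element $\ee^\nu$ with $\nu=m+n$ gets weight $\nu\cdot\nu/2$ and degree $-\sum_{i\in\tau}d_i\,m\cdot n_i$. The bosonic oscillators have their usual weights and degree zero. The fermions in $\Phi$ and $\Phi^*$ get weights $0$ and $1$ and their given degrees. Finally, we add to each grading the $\Sigma$-piecewise linear function of $n$ that gives all $S_i$ weight one and degree one.

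\begin{definition}
A \emph{lattice model} consists of screening data and an element $Q\in\Fock_0$ of weight one and degree one, such that $Q_{(0)}Q=0$ and $S_{i\,(0)}Q=0$ for all $i$. Its differential is $D=Q_{(0)}+\sum_iS_{i\,(0)}$.
\end{definition}

The $S_i$ are odd. By (b), the OPE of $S_i$ with $S_j$ is nonsingular if $n_i$ and $n_j$ share a cone, and it is zero in $\Fock^\Sigma$ otherwise. So $D$ is a derivation with $D^2=0$, and its cohomology is a vertex algebra.

\smallskip
For $\sigma\supseteq\tau$ let $\cV(\sigma)\subset\Fock_0$ be the common kernel of the $S_{i\,(0)}$ with $i\in\sigma$. Its weight zero part $\cA(\sigma)$ is a subalgebra of $\CC[M]\otimes\Lambda^*\Phi$. In an adapted basis it is spanned by the monomials
\begin{equation}\label{monomials}
\ee^m\prod_{\alpha\in A}\phi^\alpha\quad\text{with}\quad
m\cdot n_i+\sum_{\alpha\in A}\lambda_i\cdot\varepsilon_\alpha\geq0\ \text{ for all }i\in\sigma.
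\end{equation}
By (c), its degrees are nonpositive and its degree zero part is $\cO(P_\sigma)$. The $\cA(\sigma)$ define a sheaf $\cA$ of graded $\cO_P$-algebras.

\begin{proposition}\label{toricCDO}
The algebras $\cV(\sigma)$ for smooth $\sigma\supseteq\tau$ are the sections over $P_\sigma$ of a rational graded CDO $\cV$ on $P^\circ$.
\end{proposition}

\begin{proof}
Fix a basis adapted to $\sigma$. Complete the $n_i$, $i\in\sigma$, to a basis $(n_j)$ of $N$, with dual basis $(m^j)$. For each new index $j$ choose $v_j\in n_j+M_\QQ$ so that all the $v_j$ are orthonormal. Put $\tilde\varepsilon_\alpha=\varepsilon_\alpha-\sum_{i\in\sigma}(\lambda_i\cdot\varepsilon_\alpha)m^i$. The planes spanned by $m^j,v_j$ and the lines spanned by the $\tilde\varepsilon_\alpha$ are mutually orthogonal. So $\Fock_0$ is the tensor product of the free fermions $\ee^{\pm\tilde\varepsilon_\alpha}$ and of algebras $\Pi_j$, where $\Pi_j$ is generated by $\ee^{\pm m^j}$ and the boson $v_j$. Set
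$$b^j=\ee^{m^j},\qquad a_j=v_{j\,(-1)}\ee^{-m^j},\qquad\tilde\phi^\alpha=\ee^{\tilde\varepsilon_\alpha}.$$
We now use the Friedan-Martinec-Shenker bosonization \cite{FMS,FF}. It says that $\Pi_j$ is the free field algebra of $\CC^*$ with generators $b^j,a_j$, and that the kernel of $\ee^{v_j}_{(0)}$ on $\Pi_j$ is the free field algebra of $\CC$. Hence $\cV(\sigma)$ is a free field algebra over $P_\sigma$. Its fiber coordinates are the $b^i$ with $i\in\tau$, of degree $-d_i$, and the $\tilde\phi^\alpha$, of negative degree by (c). Passing to a face of $\sigma$ that contains $\tau$ amounts to inverting some of the $b^j$. So the localizations of these algebras, see \cite[Section 3]{Borvert}, glue to a graded CDO.

To prove rationality, first compare the charts of $\sigma$ and of $\tau$ built from the same basis of $\Phi$. Mark the data of the second chart by primes. We have
$$a_{j\,(1)}a'_l=\big(v_j\cdot v'_l-(v_j\cdot m'^l)(v'_l\cdot m^j)\big)(b^jb'^l)^{-1}.$$
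So $\omega$ is a rational combination of the forms $d\log b^j\wedge d\log b'^l$. The transition matrix of $T^0$ has the form $D_1AD_2$ of Lemma \ref{wz}(ii), and the other transition matrices are diagonal. Thus $\kappa=0$.

Next compare two charts of $\tau$ that differ only in the adapted basis. They have the same $b^j$, and the same $a_j$ for $j\notin\tau$, so $\omega=0$. The $\tilde\phi^\alpha$ of one chart are combinations of those of the other, with coefficients that involve only the fiber coordinates $b^i$, $i\in\tau$. So the transition matrices are constant, and again $\kappa=0$.
\end{proof}

By (F2), giving $Q$ is the same as giving the derivation $\dd=Q_{(0)}$ of $\cA$ over $P^\circ$, of degree one and square zero. Indeed, the unique lift of such a derivation lies in $\cV(\sigma)$ for every smooth $\sigma\supseteq\tau$, and $Q_{(0)}Q$ vanishes because it is a lift of $[\dd,\dd]=0$ of degree two. Note that $\dd$ is $\cO_P$-linear.

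\smallskip
Let $X\subset P$ be the subscheme with ideal $\dd(\cA^{-1})$. If $X\subset P^\circ$, we have the \emph{cotangent complex} $\LL=\Omega^1_\cA\otimes_\cA\cO_X$. Its dual is the \emph{tangent complex}
$$T^0|_X\to T^1|_X\to T^2|_X\to\cdots.$$

\begin{definition}\label{geom}
Let $k\geq3$ be odd. We say that $\dd$ has \emph{type $k$} if $X$ is a smooth irreducible subvariety of $P^\circ$ and the fibers of the tangent complex have cohomology only in degrees $0$ and $k$. The cohomology in these degrees is then $TX$ and a vector bundle $E$. We call $(X,E)$ the \emph{target}. A lattice model is \emph{geometric} if $\dd$ has type $k$ for some $k>\dim X$.
\end{definition}

In Examples \ref{exBK} and \ref{exmonad}, the operator $D$ is homogeneous for every odd $k\geq3$, so the inequality $k>\dim X$ is no restriction.

\begin{example}\label{exBK}
We use the notation of \cite{BK}. Let $\Delta\subset M$ and $\Delta^\dual\subset N$ be the lattice points of dual reflexive polytopes, placed at height one. Let $\Sigma$ be a simplicial subdivision of the cone $K^\dual$ with ray generators $\Delta^\dual$, in which every maximal cone contains $\tau=\RR_{\geq0}\deg^\dual$. The differentials of \cite[Section 7]{BK} are
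$$
D={\rm Res}_{z=0}\Big(\sum_{m\in\Delta}F_m^{ferm}(z)\ee^{\int m^{bos}(z)}+\sum_{n\in\Delta^\dual}G_n^{ferm}(z)\ee^{\int n^{bos}(z)}\Big),
$$
where $F_m\in M_\CC$ and $G_n\in N_\CC$ satisfy $F_m\cdot G_n=0$ whenever $m\cdot n=0$. Assume that the $G_n$ are linearly independent on each cone. Then this is a lattice model. The form on $N$ is zero, $\Phi=N_\CC$ has degree $-k$, $\theta_n=G_n$, $\nu_n=n$ and $d_{\deg^\dual}=k-1$.

The fiber coordinates have degrees $-1$, $1-k$ and $-k$, with one coordinate in each of the first two degrees. The subscheme $X$ is the anticanonical hypersurface $\sum_m(F_m\cdot G_{\deg^\dual})\ee^m=0$. The dual of $T^k$ is a toric bundle $T_G$ with generic fiber $N_\CC/\CC G_{\deg^\dual}$. Its sections may have a simple pole in the direction $G_n$ along the divisor of $n$. The model is geometric if $X$ is smooth and irreducible, lies in $P^\circ$, and contraction with $\sum F_m\ee^m$ gives a surjection $T_G|_X\to\cO_X(-K_P)$. The kernel of this surjection is $E^\dual$.

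If $G_n=g_nn$, then $T_G\cong TP$. For $P=\PP^4$ we recover the differential $D_{(F^\cdot),g}$ of \cite{BK}, and $E^\dual$ is the bundle considered there. By Remark \ref{dualE}, passing to the dual only changes the gradings.
\end{example}

Our second source of models is the data of a gauged linear sigma model, compare \cite{Witten,DK}.

\begin{proposition}\label{linear}
Let $P$ be a simplicial toric variety whose ray generators generate its lattice. Let $x_i$ be its Cox coordinates, with classes $D_i\in{\rm Cl}(P)$. Adjoin to the Cox ring finitely many free variables $u_\beta$ of negative degrees and of classes $L_\beta\in{\rm Cl}(P)$. Let $\dd$ be a derivation of degree one and square zero that preserves classes. Suppose that
\begin{equation}\label{anomaly}
\sum_iD_i\otimes D_i+\sum_\beta(-1)^{\deg u_\beta}L_\beta\otimes L_\beta=0
\end{equation}
in ${\rm Cl}(P)\otimes{\rm Cl}(P)$. Then the associated sheaf of differential graded algebras on $P$ is the sheaf $(\cA,\dd)$ of a lattice model.
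\end{proposition}

\begin{proof}
Add the even $u_\beta$ to the list of the $x_i$, and let $s$ be the length of the new list. The classes of these variables embed $\Gamma={\rm Hom}({\rm Cl}(P),\ZZ)$ into $\ZZ^s$ as a direct summand. Choose a splitting $\ZZ^s=\Gamma\oplus N$, and let $n_i\in N$ be the projections of the basis vectors $e_i$. Let $\tau$ be spanned by the added rays, and put $d_i=-\deg x_i$ for $i\in\tau$. The maximal cones of $\Sigma$ are spanned by $\tau$ and by the $n_i$ of a maximal cone of $P$.

The negatives of the classes of the $r$ odd variables give a map $\Gamma\to\ZZ^r$. Extend it to a map $\lambda:\ZZ^s\to\ZZ^r$. By \eqref{anomaly}, the form $B(y,y')=y\cdot y'-\lambda(y)\cdot\lambda(y')$ vanishes on $\Gamma\times\Gamma$. Use its restriction to $N$ to define the form on $\Lambda$, and put
$$\nu(\gamma+n)=B(\gamma,\cdot)|_N+n\in M\oplus N\qquad(\gamma\in\Gamma,\ n\in N).$$
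Then $\nu(y)\cdot\nu(y')=B(y,y')$. So $\nu_i=\nu(e_i)$ and $\theta_i=\ee^{\lambda(e_i)}$ satisfy (a) and (b) of Definition \ref{screen}.

Identify $\ee^m$ with $\prod_ix_i^{m\cdot n_i}$ and $\phi^\alpha$ with $u_\alpha\prod_ix_i^{\lambda_i\cdot\varepsilon_\alpha}$, and grade $\Phi$ accordingly. Then (c) says that $\deg u_\alpha<0$. The monomials \eqref{monomials} become exactly the Laurent monomials of class zero in which the $x_i$, $i\in\sigma$, have nonnegative exponents. This identifies $\cA$ with the given sheaf, and we let $Q$ be the lift of $\dd$.
\end{proof}

\begin{example}\label{exmonad}
With $P$ as in Proposition \ref{linear}, let $X\subset P^\circ$ be an irreducible transversal intersection of hypersurfaces $G_j=0$ of $P$. Let $E$ be the cohomology of a monad
$$\bigoplus\cO_X(A_\alpha)\xrightarrow{\ e\ }\bigoplus\cO_X(B_\beta)\xrightarrow{\ f\ }\bigoplus\cO_X(C_\gamma),$$
given by matrices of polynomials with $fe=\sum_jG_jZ_j$. Take variables $\zeta_j$ of degree $-1$ and class $[G_j]$. Take columns of variables $s,u,p$ of degrees $1-k,-k,-k-1$ and classes $A_\alpha,B_\beta,C_\gamma$. Set
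$$\dd\zeta_j=G_j,\qquad\dd s=0,\qquad\dd u=es,\qquad\dd p=fu-\sum_j\zeta_jZ_js.$$
The tangent complex is the direct sum of $TP|_X\to\bigoplus\cO_X([G_j])$ and of the monad centered in degree $k$. So we get a geometric model with target $(X,E)$ whenever
$$\sum D_i^{\otimes2}-\sum[G_j]^{\otimes2}=\sum B_\beta^{\otimes2}-\sum A_\alpha^{\otimes2}-\sum C_\gamma^{\otimes2}.$$
This is the usual cancellation of the gauge anomaly. If $P$ is a weighted projective space and $\dim X\geq2$, it is equivalent to ${\rm ch}_2(E)={\rm ch}_2(TX)$ in $H^4(X,\QQ)$.
\end{example}

\section{Rational sheaves as cohomology sheaves}\label{secred}
In this section $\cV$ is a graded CDO on an arbitrary smooth irreducible variety $P$. Let $\dd$ be a derivation of $\cA$ of degree one and square zero, with lift $Q$. We assume that $\dd$ has type $k$ and target $(X,E)$, as in Definition \ref{geom}.

\begin{theorem}\label{reduction}
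The cohomology sheaf $\cH$ of $(\cV,Q_{(0)})$ is a twisted chiral de Rham sheaf of $(X,E)$, with $E^\dual$ in degree $-k$. If $\cV$ is rational, then so is $\cH$.
\end{theorem}

We first put $\dd$ into a normal form.

\begin{lemma}\label{normal}
Near each point of $X$ there are homogeneous coordinates $x^i,\phi^\alpha,u^\beta,v^\beta$ with $\deg x^i=0$, $\deg\phi^\alpha=-k$ and
$$\dd u^\beta=v^\beta,\qquad\dd x^i=\dd\phi^\alpha=\dd v^\beta=0.$$
The de Rham differential identifies $H^{-k}(\cA)$ with $H^{-k}(\LL)=E^\dual$, and the cohomology sheaf of $\cA$ is $\Lambda^*E^\dual$.
\end{lemma}

\begin{proof}
Consider the fiber of $\LL$ at the point. Choose $u^\beta$ that give a basis of a complement to the cocycles, and $x^i,\phi^\alpha$ that give a basis of the cohomology. Together with $v^\beta=\dd u^\beta$ they give a basis of the fiber. So they are coordinates on a neighborhood $U$ of the point. Let $y$ denote the $v^\beta$ of degree zero.

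The subalgebra $\cB$ generated by $\cO_U$ and the $u^\beta,v^\beta$ is the tensor product of the Koszul complex of $y$ with the symmetric algebra of an acyclic complex. Its only cohomology is therefore $\cO_U/(y)$, in degree zero. It contains all elements of $\cA$ of degree greater than $-k$. Hence $X\cap U=\{y=0\}$, and the cocycle $\dd\phi^\alpha$ equals $\dd f^\alpha$ for some $f^\alpha\in\cB^{-k}$. Replace $\phi^\alpha$ by $\phi^\alpha-f^\alpha$. The last assertions are clear in the resulting coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Away from $X$ the vacuum is locally exact, so $\cH=0$ there. Near a point of $X$, use Lemma \ref{charts} to find a chart $c$ with the coordinates of Lemma \ref{normal}. By (F2) we have $Q=\sum_\beta v^\beta a_{u^\beta}$. Thus $Q_{(0)}$ sends $u^\beta$ to $v^\beta$ and $a_{v^\beta}$ to $\pm a_{u^\beta}$, and it kills $\cO_U$ and the other generators.

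Write sections of $\cV$ as polynomials in creation modes applied to functions. The complex is then a tensor product of three factors. The first is the Koszul complex of $y$ over $\cO_U$. The second is the symmetric algebra of the acyclic complex spanned by the remaining creation modes of $u,v,a_u,a_v$. The third is the free supercommutative algebra on the remaining creation modes of $x,\phi,a_x,a_\phi$, with zero differential. So $\cH$ is a free field algebra on $X\cap U$, and the classes of $x,\phi,a_x,a_\phi$ form a chart $\hat c$. Together with Lemma \ref{normal}, this proves the first statement.

Suppose that $\cV$ is rational. By Lemma \ref{charts} we may take all the charts $c$ above to be pairwise compatible. Let $c$ and $c'$ be two of them. The functions $y$ and $y'$ vanish on $X$, and the product ${}_{(1)}$ descends to cohomology. Therefore
$$\omega(\hat c,\hat c')=\omega(c,c')|_X.$$
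The frames of $T^j|_X$ given by $c$ and $c'$ are adapted to the filtration $B^j\subset Z^j\subset T^j|_X$ by coboundaries and cocycles. The differential matches the frames of $T^j/Z^j$ with those of $B^{j+1}$. By Lemma \ref{wz}(iii), the contributions of these two blocks to $\sum_j(-1)^j\WZ(g^j|_X)$ cancel. What remains comes from the blocks $TX$ and $E$, which are the transition matrices between $\hat c$ and $\hat c'$. So $\kappa(\hat c,\hat c')$ is the restriction of $\kappa(c,c')$ to cycles in $X$. By Lemma \ref{local} it vanishes on a nonempty open subset of $X$.
\end{proof}

\section{The cohomology of the partial lattice vertex algebra}\label{secmain}
We can now prove the main result.

\begin{theorem}\label{main}
For every geometric lattice model with target $(X,E)$ there is an isomorphism of vertex algebras
$$H(\Fock^\Sigma,D)\cong H^*(X,\cH),$$
where $\cH$ is a rational twisted chiral de Rham sheaf of $(X,E)$. If $X$ is projective, then $\cH$ depends only on $(X,E)$, and for $E\cong TX$ it is $\MSV(X)$.
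\end{theorem}

Here $H^*(X,\cH)$ is a vertex algebra under the cup products, see \cite[Section 3]{Borvert}. We need two lemmas. The first does not require the cone to be smooth.

\begin{lemma}\label{cone}
Let $\sigma\supseteq\tau$ be a cone and let $n_0\in N$. Let $C\subset\Fock$ be the direct sum of the $\Fock_n$ with $n=n_0+\sum_{i\in\sigma}l_in_i$, $l_i\in\ZZ_{\geq0}$, with the differential $Q_{(0)}+\sum_{i\in\sigma}S_{i\,(0)}$. Let $Z$ be the common kernel of the $S_{i\,(0)}$, $i\in\sigma$, on $\Fock_{n_0}$. Then the inclusion of $(Z,Q_{(0)})$ into $C$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Since the $v_i$ are orthonormal, the fields of $\ee^{\pm v_i}$ are free fermions. So $\eta_i=S_{i\,(0)}$ and suitable multiples $\xi_i$ of $\ee^{-v_i}_{(-1)}$ satisfy the Clifford relations $[\eta_i,\xi_j]=\delta_{ij}$ and $[\eta_i,\eta_j]=[\xi_i,\xi_j]=0$.

For $l\in\ZZ^\sigma$ let $Z_l$ be the common kernel of the $\eta_i$ in the summand of $\Fock$ with index $l$. The sum of all these summands is $\bigoplus_l\Lambda^*[\xi_i]\otimes Z_l$, and $\xi_i$ lowers $l_i$ by one. Therefore
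$$C=\bigoplus_{l\geq0}\Lambda^*[\xi_i:l_i>0]\otimes Z_l.$$
The terms with $l\neq0$ are acyclic for $\sum\eta_i$, so $C/Z$ is acyclic for this operator. The operator raises $\sum l_i$ by one, while $Q_{(0)}$ preserves it. Induction on the largest value of $\sum l_i$ that occurs in a cocycle shows that $C/Z$ is acyclic for the total differential.
\end{proof}

\begin{lemma}\label{excision}
Suppose that $X\subset P^\circ$. Let $\Sigma^\circ$ consist of the smooth cones containing $\tau$ and their faces. Then the projection $\Fock^\Sigma\to\Fock^{\Sigma^\circ}$ is a quasi-isomorphism of differential vertex algebras.
\end{lemma}

\begin{proof}
We remove one singular maximal cone $\sigma$ at a time, together with its faces that contain all rays of $\sigma$ outside $\tau$. The kernel of this projection is an ideal. It is the sum of the $\Fock_n$ over the points $n=\sum_{i\in\sigma}c_in_i$ of $\sigma$ with $c_i>0$ for $i\notin\tau$. The $S_{i\,(0)}$ with $i\notin\sigma$ act on it by zero. So it is a finite direct sum of complexes as in Lemma \ref{cone}, indexed by the $n_0$ with $0<c_i\leq1$ for $i\notin\tau$ and $0\leq c_i<1$ for $i\in\tau$. It remains to show that each $(Z,Q_{(0)})$ is acyclic.

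The closed orbit of $P_\sigma$ is disjoint from $X$. Hence there is $s\in\cA(\sigma)^{-1}$ with $\dd s=1+h$, where $h$ vanishes on this orbit. Every monomial $\ee^m$ of $h$ has $m\cdot n_0\geq1$. The operator $s_{(-1)}$ preserves $Z$, and $[Q_{(0)},s_{(-1)}]=1+h_{(-1)}$.

The operator $h_{(-1)}$ preserves the weight. It replaces a lattice vector $\nu\in M+n_0$ by vectors $\nu+m$, and so increases $\nu\cdot\nu/2$ by at least one. On the part of $\Fock_{n_0}$ of a given weight, $\nu\cdot\nu$ is bounded above. Thus $h_{(-1)}$ is locally nilpotent. The chain map $1+h_{(-1)}$ is then both invertible and homotopic to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{excision} we may assume that $\Sigma$ is smooth. For $\sigma\supseteq\tau$ let $\Fock^\sigma=\bigoplus_{n\in\sigma}\Fock_n$, viewed as a quotient of the differential vertex algebra $\Fock^\Sigma$. Form the total \v Cech complexes for the cover by maximal cones. We get maps
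$$\Fock^\Sigma\longrightarrow\check C(\sigma\mapsto\Fock^\sigma)\longleftarrow\check C(\sigma\mapsto\cV(\sigma)).$$
The first map is a quasi-isomorphism. Indeed, for each $n$ the \v Cech complex is the tensor product of $\Fock_n$ with the cochain complex of a simplex, whose vertices are the maximal cones containing $n$. The second map is a quasi-isomorphism by Lemma \ref{cone} with $n_0=0$. Both maps respect the cup products induced by all the operations ${}_{(j)}$.

By Proposition \ref{toricCDO} and Theorem \ref{reduction}, the cohomology sheaf $\cH$ of $(\cV,Q_{(0)})$ is a rational twisted chiral de Rham sheaf of $(X,E)$. By (F1), neither $\cV$ nor $\cH$ has higher cohomology on the affine sets $P_\sigma$. As these sets have finite cohomological dimension, the cohomology of $(\cV(\sigma),Q_{(0)})$ is $\Gamma(P_\sigma,\cH)$. The filtration by \v Cech degree thus gives a multiplicative spectral sequence
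$$E_2^{p,q}=H^p(X,\cH^q)\Longrightarrow H^{p+q}(\Fock^\Sigma,D).$$
The term $E_2^{p,q}$ vanishes unless $k$ divides $q$ and $0\leq p\leq\dim X<k$. Hence all further differentials are zero, and each total degree contains at most one nonzero term. This gives an isomorphism that respects all products. The last statement follows from Theorem \ref{unique} and Lemma \ref{charts}.
\end{proof}

\begin{remark}
For the quintic, \cite{Borvert,BK} identify $(\cV,Q)$ with $(\pi_*\MSV(W),\alpha)$, in their notation. So the sheaf selected in \cite[Theorem 5.1]{BK} is the unique rational one. More generally, two geometric models with isomorphic projective targets have isomorphic cohomology vertex algebras, even if their fans and their numbers of fermions differ.
\end{remark}

\section{Targets of lattice models}\label{secrange}
Let $X$ be a smooth irreducible projective variety. Let $R(X)\subset K_0(X)$ be the subgroup generated by $[\cO_X]$, by the classes $[L]-[L^{-1}]$ and by the products $(1-[L_1])(1-[L_2])(1-[L_3])$, for line bundles $L,L_1,L_2,L_3$.

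\begin{theorem}\label{range}
A pair $(X,E)$ is the target of a geometric lattice model if and only if $[E]-[TX]\in R(X)$. In that case the model can be chosen as in Proposition \ref{linear}, with $P$ a product of projective spaces.
\end{theorem}

Taking $E=TX$ and applying Theorem \ref{main}, we get the following.

\begin{corollary}
For every smooth irreducible projective variety $X$ there is a lattice model with $H(\Fock^\Sigma,D)\cong H^*(X,\MSV(X))$ as vertex algebras.
\end{corollary}

For a lattice $A$, define the additive map $q:\ZZ[A]\to A\otimes A$ by $q(x^\alpha)=\alpha\otimes\alpha$. It satisfies
\begin{equation}\label{qform}
q(x^\alpha-1)=\alpha\otimes\alpha,\qquad q\big((x^\alpha-1)(x^\beta-1)\big)=\alpha\otimes\beta+\beta\otimes\alpha.
\end{equation}

\begin{lemma}\label{kerq}
The kernel of $q$ is generated as a group by $1$, the elements $x^\alpha-x^{-\alpha}$, and the products $(1-x^\alpha)(1-x^\beta)(1-x^\gamma)$.
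\end{lemma}

\begin{proof}
These elements lie in the kernel, and the products span the cube of the augmentation ideal. Put $t_i=x^{e_i}-1$ for a basis $e_i$ of $A$. The quotient by the cube has basis $1,t_i,t_it_j$ with $i\leq j$. By \eqref{qform}, the kernel of $q$ on this quotient is spanned by $1$ and the elements $2t_i-t_i^2\equiv x^{e_i}-x^{-e_i}$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{range}]
We may replace $\Sigma$ by $\Sigma^\circ$, so that $W$ is smooth. The elements $\tilde\phi^\alpha$ from the proof of Proposition \ref{toricCDO} are local frames of an equivariant vector bundle $\cE^\dual$ on $W$. The even $T^j$ add up to $TW|_P$ and the odd ones to $\cE|_P$. By the tangent complex, $[TX]-[E]$ is the restriction of $[TW]-[\cE]$ to $X$.

The equivariant Grothendieck ring of a smooth toric variety is generated by the classes $x_i^{\pm1}$, where $x_i=[\cO(D_i)]$, see \cite[Section 6]{VV}. Choose a Laurent polynomial $y$ in the $x_i$ that represents $[TW]-[\cE]$, and view $q(y)$ as a symmetric matrix. Setting $x_i=1$ for $i\notin\sigma$ gives the character by which the stabilizer of the orbit of $\sigma$ acts on the fiber. This character is
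$$\sum_{i\in\sigma}x_i-\sum_\alpha\prod_{i\in\sigma}x_i^{-\lambda_i\cdot\varepsilon_\alpha}+{\rm const}.$$
Hence $q(y)_{ij}=\delta_{ij}-\lambda_i\cdot\lambda_j=\nu_i\cdot\nu_j$ whenever $n_i$ and $n_j$ share a cone. If they do not, then $(x_i-1)(x_j-1)=0$ in $K_0(W)$. After adding multiples of these products to $y$, we have $q(y)_{ij}=\nu_i\cdot\nu_j$ for all $i$ and $j$.

For $m\in M$ let $\bar m$ be the vector $(m\cdot n_i)_i$, so that $x^{\bar m}=1$ in $K_0(W)$. Since $M$ is isotropic and $\nu_i\in M+n_i$, the matrix $(\nu_i\cdot\nu_j)$ is an integer combination of tensors $\bar m\otimes\bar m$ and $\bar m\otimes\beta+\beta\otimes\bar m$. By \eqref{qform} we can therefore arrange $q(y)=0$ without changing the class of $y$ in $K_0(W)$. Now apply Lemma \ref{kerq}.
\end{proof}

For sufficiency, we truncate a Tate resolution of $\cO_X$ and then replace the syzygy bundle that is left over by $E^\dual$.

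\smallskip
Assume that $[E]-[TX]\in R(X)$. Every line bundle is a difference of very ample ones. So we can embed $X$ into a product $P$ of projective spaces, of dimension $\ell\geq2$, in such a way that $[E]-[TX]$ is the image of an element of $\ker q\subset\ZZ[{\rm Pic}\,P]$.

A \emph{split bundle} is a finite direct sum of line bundles on $P$. A \emph{split complex} $C$ is a bounded complex on $X$ whose terms are given as restrictions of split bundles. It has an Euler characteristic $\chi(C)\in\ZZ[{\rm Pic}\,P]$.

Fix $\ell+1$ sections without common zeros of a very ample bundle $\cO(1)$ on $P$. The Koszul complex of their $m$-th powers is exact. Removing its term $\cO_P$ gives a resolution $\cK_m\to\cO_P$ in degrees $[-\ell,0]$, whose terms are sums of bundles $\cO(-jm)$ with $j\geq1$. Multiples of $(1-[\cO(-m)])^{\ell+1}$ lie in $\ker q$. In particular, tensoring with $\cK_m$ does not change $q(\chi(C))$.

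\begin{lemma}\label{complex}
Let $G_0$ and $G_1$ be vector bundles on $X$, and suppose that $y\in\ZZ[{\rm Pic}\,P]$ maps to $[G_0]-[G_1]$. Then there is a split complex $C$ in degrees $[-2\ell,\ell+1]$, with $q(\chi(C))=q(y)$, and a quasi-isomorphism $C\to G_0\oplus G_1[-1]$.
\end{lemma}

\begin{proof}
By Serre vanishing, a morphism in $D^b(X)$ from a split complex $C$ to a bounded complex $C'$ of coherent sheaves is represented by a chain map $C\otimes\cK_m\to C'$ for large $m$. So the objects isomorphic to split complexes form a triangulated subcategory $\mathcal T$. For the same reason $\chi$ is well defined on $K_0(\mathcal T)$ modulo the Euler characteristics of acyclic split complexes. Since $X$ is smooth, every object of $D^b(X)$ is a direct summand of a long enough truncation of a resolution by split bundles. Thus $\mathcal T$ is dense.

Thomason's theorem \cite[Theorem 2.1 and Corollary 2.3]{Thomason} says that for a dense strictly full triangulated subcategory, the map $K_0(\mathcal T)\to K_0(X)$ is injective, and an object lies in $\mathcal T$ if and only if its class lies in the image. The second assertion gives a split complex $C\cong G_0\oplus G_1[-1]$. By the first, we can add an acyclic split complex to achieve $\chi(C)=y$.

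We now shorten $C$. Suppose that its top degree $t$ is at least $\ell+2$. Let $Z$ be the tensor product of $C^t$ with the exact Koszul complex, placed in degrees $[t-\ell-1,t]$. The complex $C$ is exact in degrees $\geq t-\ell$. So for large $m$, Serre vanishing lets us extend the identity of $C^t$, one degree at a time, to a chain map $Z\to C$. Divide its cone by the acyclic subcomplex $Z^t\to C^t$. The result is a split complex quasi-isomorphic to $C$, with the same $q(\chi)$. It ends in degree $t-1$ and has no new terms in negative degrees.

Repeating this step makes $t\leq\ell+1$. The same procedure applied to $C^\dual[-1]$ then puts $C$ into degrees $[-\ell,\ell+1]$. Finally, tensor with $\cK_m$ to obtain a chain map to $G_0\oplus G_1[-1]$.
\end{proof}

Let $\cA$ be a sheaf of differential graded $\cO_P$-algebras, with coherent terms in nonpositive degrees. A differential graded $\cA$-module is \emph{semifree} if its underlying graded module is $\cA\otimes F$, where $F$ is a graded split bundle. We call $F$ its bundle of generators.

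\begin{lemma}\label{lift}
Let $\cM$ be semifree with generators in degrees $\geq j$. Let $g:\cN\to\cN'$ be a map of $\cA$-modules with coherent terms that is an isomorphism on cohomology sheaves in degrees $\geq j-\ell$. Then for any map $\cM\to\cN'$ and large $m$, the composition $\cM\otimes\cK_m\to\cN'$ factors through $g$ up to homotopy.
\end{lemma}

\begin{proof}
The cone $Z$ of $g$ is exact in degrees $\geq j-\ell$. Filter the complex ${\rm Hom}_\cA(\cM\otimes\cK_m,Z)$ by the degree of the generators. The degree zero cohomology of each quotient is a sum of groups $H^t(\Gamma(P,Z\otimes L(im)))$. Here $i\geq1$, $t\geq j-\ell$, and $L,i,t$ range over a finite set that does not depend on $m$. These groups vanish for large $m$ by Serre vanishing. So the composite map to $Z$ is homotopic to zero.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{range}]
Fix an odd $k\geq4\ell+3$.

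\smallskip
Step 1: the truncated resolution. Apply Tate's construction \cite{Tate} to $\cO_P\to\cO_X$. At the $j$-th stage we adjoin a split bundle $F_j$ of generators of degree $-j$. It maps onto the ideal of $X$ if $j=1$, and onto the cocycles of degree $1-j$ if $j>1$. The full resolution computes the cotangent complex of $X$, which is $\Omega^1_X$ because $X$ is smooth \cite{Quillen}.

Let $\cA$ be the subalgebra generated by $F_1,\ldots,F_k$. Its cotangent complex $\LL$ is the part in degrees $\geq-k$ of a locally free resolution of $\Omega^1_X$. So $\cA$ has type $k$, and $Y=H^{-k}(\LL)$ is a vector bundle. By Lemma \ref{normal}, the cohomology of $\cA$ is $\Lambda^*Y$, with $Y$ in degree $-k$. Put
$$y(\cA)=\sum_i[\cO(-D_i)]+\sum_j(-1)^j[F_j]\in\ZZ[{\rm Pic}\,P].$$
Then $q(y(\cA))$ is the left hand side of \eqref{anomaly}. By the Euler sequence, $y(\cA)$ maps to $[\Omega^1_X]-[Y]+\rho[\cO_X]$, where $\rho$ is the Picard number of $P$.

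The kernel of $q$ contains $1$ and is stable under duality. So by the choice of $P$ there is $y_0\in\ker q$ that maps to $[\Omega^1_X]-[E^\dual]+\rho[\cO_X]$. Lemma \ref{complex}, applied to $y_0-y(\cA)$, gives a split complex $C$ in degrees $[-2\ell,\ell+1]$ with
$$C\xrightarrow{\ \sim\ }Y\oplus E^\dual[-1],\qquad q(\chi(C))=-q(y(\cA)).$$

\smallskip
Step 2: lifting $C$ to $\cA$. By descending induction on $j$ we construct a semifree module $\cM_j$ with generators in degrees $[j-\ell,\ell+1]$. It comes with a map $\cM_j\to C^{\geq j}$ such that $\cM_j\otimes_\cA\cO_X\to C^{\geq j}$ is a quasi-isomorphism. We start from $\cM_{\ell+2}=0$.

The kernel of $\cA\to\cO_X$ has cohomology only in degrees $\leq-k$. So $\cM_j\to C^{\geq j}$ is an isomorphism on cohomology in degrees greater than $\ell+1-k$, and in particular in degrees $\geq-3\ell$. View $C^{j-1}$ as a split bundle on $P$. By Lemma \ref{lift}, the differential $C^{j-1}[-j]\to C^{\geq j}$ lifts up to homotopy to a map
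$$\cA\otimes C^{j-1}\otimes\cK_m[-j]\to\cM_j.$$
Let $\cM_{j-1}$ be its cone. The homotopy provides the map $\cM_{j-1}\to C^{\geq j-1}$, which has the required property by the five lemma. At the end we get $\cM=\cM_{-2\ell}\to C$, with generators in degrees $[-3\ell,\ell+1]$.

\smallskip
Step 3: attaching new generators. Let $\cA^\flat\subset\cA$ consist of the elements of degree less than $-k$ and the cocycles of degree $-k$. The natural map $\cA^\flat[-k]\to Y$ is an isomorphism on cohomology in degrees greater than $-k$. Apply Lemma \ref{lift} to $\cM\to C\to Y$. We get a semifree module $\cM'=\cM\otimes\cK_m$ and a map
$$f:\cM'[k]\to\cA^\flat\subset\cA.$$
Its generators $F'$ lie in degrees $\leq\ell+1$ and satisfy $q(\chi(F'))=q(\chi(C))$.

Let $\cA'=\cA\otimes{\rm Sym}(F'[k+1])$, where the differential of the new generators is that of the cone of $f$. These generators have degrees $\leq\ell-k\leq-2$, so the subscheme $X$ does not change. The cotangent complex of $\cA'$ is the cone of the map $\cM'[k]\otimes_\cA\cO_X\to\LL$ induced by $f$ and the de Rham differential. This map factors through the subcomplex $Y[k]\subset\LL$. By Lemma \ref{normal}, in the derived category it is the projection
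$$Y[k]\oplus E^\dual[k-1]\to Y[k]$$
followed by the inclusion into $\LL$. So the cone has cohomology $\Omega^1_X$ in degree $0$ and $E^\dual$ in degree $-k$, and none elsewhere. Thus $\cA'$ has type $k>\dim X$ and target $(X,E)$.

The algebra $\cA'$ is generated by split bundles, so its differential is given by polynomials in the Cox coordinates. Since $k+1$ is even, the left hand side of \eqref{anomaly} for $\cA'$ is $q(y(\cA))+q(\chi(F'))=0$. Proposition \ref{linear} now gives the lattice model.
\end{proof}

\begin{example}\label{counter}
Let $X$ be a smooth quintic threefold and let $x\in X$ be a point. Every vector bundle on $X$ is a subbundle of some $\cO(m)^{\oplus a}$ with $m>0$, and $\cO(m)$ is a quotient of a trivial bundle. It follows that every class in $K_0(X)$ has the form $[E]-j[\cO_X]$. Choose $E$ with $[E]=[TX]+[\cO_x]+j[\cO_X]$. Then $c_1(E)=c_1(TX)$ and $c_2(E)=c_2(TX)$, even in the Chow ring.

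With $L=\cO_X(1)$, the group $R(X)$ is generated by $1$, $[L]-[L^{-1}]$ and $(1-[L])^3$. Its elements of rank zero with $c_1=0$ are multiples of $(1-[L])^3$, so their Euler characteristics are divisible by $5$. Hence $[\cO_x]\notin R(X)$, and $(X,E)$ is not the target of any geometric lattice model.
\end{example}

\section{Concluding remarks}\label{last}
Our results concern the partial lattice vertex algebra, which corresponds to the large volume limit. For the models of Proposition \ref{linear} all the $v_i$ are orthonormal, so $D$ is also a differential on the full algebra $\Fock$. Its cohomology is the natural analog of the algebras $V_{(F^\cdot),g}$ of \cite{BK}. We do not prove anything about it here. In particular, we do not know to what extent it is determined by the target.

\smallskip
We have assumed that $X$ avoids the singularities of $P$. Otherwise the complexes $Z$ in the proof of Lemma \ref{excision} need not be acyclic, and one expects them to describe the twisted sectors of an orbifold target. The almost dual cones mentioned in \cite[Section 7]{BK} are likewise covered only when they lead to a geometric model.

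\end{document}
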